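\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\FF}{{\mathcal F}}
\newcommand{\GG}{{\mathcal G}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cc}{{\mathfrak c}}
\newcommand{\mm}{{\mathbf m}}
\newcommand{\nn}{{\mathbf n}}
\newcommand{\pd}{\partial}
\newcommand{\al}{\alpha}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\no}[1]{{:}#1{:}}

\title{State cohomology and infinite jets in the diffeomorphism algebra
approach to quantum gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Larsson obtained modules of the extended diffeomorphism algebra $DRO(N)$
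as Koszul-Tate cohomology in a Fock space of $p$-jets. I show that the
non-central extension acts as zero on these modules, and that it acts
faithfully if the observer instead winds around a periodic time direction.
For Einstein gravity with Yang-Mills and scalar matter in $N\geq3$
dimensions, the cohomology is then concentrated in degree zero, and its
character is computed exactly. After a six-parameter renormalization the
limit $p\to\infty$ exists, in every dimension and with arbitrary finite
abelian charges.
\end{abstract}

\section{Introduction}

A quantum theory of gravity has to say how spacetime diffeomorphisms act
on its states. In one dimension the answer is given by the lowest-energy
modules of the Virasoro algebra. For $N>1$, the algebra $diff(N)$ of
vector fields has Virasoro-like extensions which are abelian but not
central \cite{ERM94,Lar91}, and their first modules were found in the
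nineties \cite{BB99,ERM94,Lar97}. Larsson \cite{Lar98} explained these
modules in terms of $p$-jets of fields along an observer's trajectory. The
algebra that acts is an extension $DRO(N)$ of $diff(N)\oplus diff(1)$,
with four parameters known as abelian charges.

In \cite{Lar99,Lar99b} he went on to impose the Euler-Lagrange (EL) and
geodesic equations by means of a Koszul-Tate (KT) generator $Q$. The main
result of \cite{Lar99b} is that the state cohomology groups
$H^g(Q,J^p\FF)$ are well-defined $DRO(N)$ modules, for every action and
every finite $p$. The groups are not computed there, and it is not shown
that the extension acts non-trivially on them. The limit $p\to\infty$ is
left open, because the abelian charges diverge.

Later work gave partial answers. Conditions on the field content that keep
the charges finite were derived in \cite{Lar02}; under the assumptions
made there they force $N=4$. The same paper asks whether the KT complex
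with momenta is a resolution. Free fields were worked out in \cite{Lar04},
where standard results are recovered if the trajectory is treated as a
classical curve. Koszul complexes of $\beta\gamma$ systems with algebraic
constraints have been studied in \cite{GP06,MS14,MS22}. I know of no
computation of the state cohomology for gravity with a quantized observer,
and of no construction of the corresponding $DRO(N)$ module at $p=\infty$.

The present paper proves the following.
\begin{enumerate}
\item For the contractible trajectories used in \cite{Lar99b}, the
non-central extension acts as zero in cohomology, whatever the action
(Theorem \ref{frozen}).
\item If the trajectory winds around the time direction of a stationary
solution, $H^0$ is a faithful $DRO(N)$ module, whatever the action
(Theorem \ref{faithful}).
\item Under a condition on principal symbols, all other cohomology groups
then vanish, and $H^0$ has an explicit product character (Theorem
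\ref{main}). The condition holds for the full non-linear
Einstein-Yang-Mills-scalar equations when $N\geq3$ (Theorem
\ref{einstein}).
\item For every action, every $N$ and any prescribed charges, the
renormalized Fock complexes converge as $p\to\infty$. The limit consists
of formal series in the jets and their momenta alone (Theorem
\ref{limit}).
\end{enumerate}

Sections 2 and 3 set up the kinematics and the dynamics. The first two
results are proved in section 4, the cohomology is computed in section 5,
and the limit is taken in section 6. In section 7 I apply the results to
gravity and list what remains open.

\section{DRO algebra}

Most of the material in this section comes from \cite{Lar98,Lar01}. Let
$\xi=\xi^\mu(x)\pd_\mu$, $\mu=0,\dots,N-1$, be a vector field, and let
$f(t)$ be a Fourier polynomial on $S^1=\RR/2\pi\ZZ$. The algebra $DRO(N)$
is spanned by $\LL_\xi$, $L_f$ and an abelian ideal $Obs$ of local
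functionals of the trajectory $q^\mu(t)$. Its brackets are
\begin{equation}\label{DRO}
\begin{aligned}
{}[\LL_\xi,\LL_\eta]&=\LL_{[\xi,\eta]}+\frac1{2\pi i}\int dt\,\dot q^\rho
 \big(c_1\pd_\rho\pd_\nu\xi^\mu\pd_\mu\eta^\nu
 +c_2\pd_\rho\pd_\mu\xi^\mu\pd_\nu\eta^\nu\big)(q),\\
[L_f,\LL_\xi]&=\frac{c_3}{4\pi i}\int dt\,(\ddot f-i\dot f)\,
 \pd_\mu\xi^\mu(q),\\
[L_f,L_h]&=L_{f\dot h-h\dot f}
 +\frac{c_4}{24\pi i}\int dt\,(\ddot f\dot h-\dot fh),\\
[\LL_\xi,q^\mu]&=\xi^\mu(q),\qquad [L_f,q^\mu]=-f\dot q^\mu .
\end{aligned}
\end{equation}

We distinguish two sectors by a \emph{winding number} $w\in\{0,1\}$,
requiring that $q^\mu(t)-wt\delta^\mu_0$ be periodic. For $w=0$, which is
the setting of \cite{Lar99b}, functions on spacetime are polynomials in
$x$. For $w=1$ they are polynomials in $e^{\pm ix^0},x^1,\dots,x^{N-1}$.
An element of $Obs$ is the integral of a polynomial in $e^{\pm it}$, in
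such functions of $q$, and in the derivatives of $q$. Two elements are
identified if they agree on all trajectories of the sector. The sector
$w=1$ is suggested by the gauge $q^0=t$ of \cite{Lar97,Lar98} and by the
classical reference trajectory of \cite{Lar07}, but here all $N$
components of $q$ remain quantum variables.

Consider finitely many even or odd variables depending on $t$, among them
$q^\mu$. Let $u^a(t)$ be their deviations from a background, and let
$\pi_a(t)$ be the momenta:
\begin{equation}
u^a(t)=\sum_nu^a_ne^{-int},\quad
\pi_a(t)=\frac1{2\pi}\sum_n\pi_{a,n}e^{-int},\quad
[\pi_{a,m},u^b_n]=\delta_a^b\delta_{m+n,0}.
\end{equation}
All brackets are graded. The vacuum $\ket0$ is killed by $u_n$ for $n<0$
and by $\pi_n$ for $n\leq0$. Modes with $n\neq0$ are called oscillators.
The Fock space is $\FF=\bigoplus_{E\geq0}\FF_E$, where $\FF_E$ consists of
the polynomials of total frequency $E$ in the creation oscillators, with
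coefficients that are formal power series in the zero modes $u_0$.

A smooth function of $u,\dot u,\dots$ is interpreted through its Taylor
series at $u=0$. Its Fourier modes are well-defined operators, for the
following reason.
\begin{itemize}
\item[$(*)$] A monomial in the modes of $u$, of total frequency $n$, which
is non-zero on $\FF_E$ annihilates at most $E$ units of frequency and
creates at most $E+n$. In particular it contains at most $2E+n$
oscillators.
\end{itemize}

The variables other than $q$ come in species. A species is the truncated
jet $\phi_{,\mm}(t)$ of a tensor density, of $gl(N)$ type $\varrho$ and
causal weight $\lambda$:
\begin{equation}\label{jets}
[\LL_\xi,\phi_{,\nn}]=-\sum_{|\mm|\leq|\nn|}T^\mm_\nn(\xi(q))\phi_{,\mm},
\qquad
[L_f,\phi_{,\nn}]=-f\dot\phi_{,\nn}-\lambda\dot f\phi_{,\nn}.
\end{equation}
A \emph{block} $B$ is the set of components of one species with a fixed
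value of $|\mm|$. The terms with $|\mm|=|\nn|$ in (\ref{jets}) represent
the matrix $\pd\xi=\pd_\nu\xi^\mu T^\nu_\mu$ in
$\varrho_B=\varrho\otimes S_{|\mm|}$. Here $T^\nu_\mu$ are the matrix
units, and $S_\ell$ is the representation on $\ell$ symmetric lower
indices. For a $gl(N)$-valued Fourier polynomial $X(t)$, put
\begin{equation}\label{JB}
\begin{aligned}
J_B(X)&=-\sum_{a\in B}\int dt\,\no{(\varrho_B(X)u)^a\pi_a}
 +\text{const}\int dt\,\tr X,\\
M_B(f)&=-\sum_{a\in B}\int dt\,\no{(f\dot u^a+\lambda\dot fu^a)\pi_a}
 +\text{const}\int dt\,f .
\end{aligned}
\end{equation}
For suitable constants, these currents satisfy relations of the form
\begin{equation}\label{KM}
\begin{aligned}
{}[J(X),J(Y)]&=J([X,Y])+\frac1{2\pi i}\int dt\,
 \big(\kappa_1\tr(\dot XY)+\kappa_2\tr\dot X\tr Y\big),\\
[M(f),J(X)]&=J(f\dot X)
 +\frac{\kappa_3}{4\pi i}\int dt\,(\ddot f-i\dot f)\tr X,\\
[M(f),M(h)]&=M(f\dot h-h\dot f)
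 +\frac{\kappa_4}{24\pi i}\int dt\,(\ddot f\dot h-\dot fh).
\end{aligned}
\end{equation}

I use the realization theorem in section 5 of \cite{Lar98} in the
following form. \emph{Quantize each transformation $u^a\mapsto V^a$ as
$\sum_a\int dt\,\no{V^a\pi_a}$, and include the constants above, so that
the block diagonal terms of $\LL_\xi$ and $L_f$ are $J_B(\pd\xi(q))$ and
$M_B(f)$. Then (\ref{DRO}) holds with}
\begin{equation}\label{charges}
(c_1,c_2,c_3,c_4)=(1,0,1,2N)+\sum_B(\kappa_1,\kappa_2,\kappa_3,\kappa_4)(B).
\end{equation}
The extension comes from the double contractions in Wick's theorem. These
are unchanged by the shift to a background, including the term $wt$, and
by terms in $V^a$ that do not contain the variables.

We shall also need to move the charges, by a device found in
\cite{Bil06,Lar01}. A \emph{spectator} is a module
$S=\bigoplus_{E\geq0}S_E$ of (\ref{KM}), with $\dim S_E<\infty$ and
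$S_0=\CC\ket0$, in which $J(e^{int}X)$ and $M(e^{int})$ have degree $n$
for constant $X$. Necessarily $J(X)\ket0=\kappa_5\tr X\ket0$ and
$M(1)\ket0=\kappa_6\ket0$ for some $\kappa_5,\kappa_6$. Call
$\kappa\in\CC^6$ the \emph{type} of $S$. Types add under tensor products.

Let $\cc_+$ be the span of the currents of positive degree. For every
$\kappa$ there is a Verma module $V(\kappa)=U(\cc_+)\ket0$, free over
$U(\cc_+)$. It has a unique vacuum-preserving homomorphism to every
spectator of type $\kappa$.

On $\FF\otimes S$ we replace the generators by
\begin{equation}\label{spect}
\LL_\xi+J(\pd\xi(q)),\qquad L_f+M(f).
\end{equation}
The sum over modes in $J(\pd\xi(q))$ is finite on each state. We have
$\pd[\xi,\eta]=\xi^\mu\pd_\mu\pd\eta-\eta^\mu\pd_\mu\pd\xi+[\pd\xi,\pd\eta]$,
and the term $J(f\dot X)$ in (\ref{KM}) cancels against the action of
$L_f$ on $X=\pd\xi(q)$. Hence (\ref{spect}) satisfies (\ref{DRO}) with
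charges $c_j+\kappa_j$.

The \emph{energy} of a state is its total frequency. Up to a constant it
is the eigenvalue of $-i(L_1+w\LL_{\pd_0})$, which belongs to $DRO(N)$.

\section{Dynamics}

The complex is that of \cite{Lar99b}, written in a uniform notation. Fix a
diffeomorphism invariant local action for finitely many bosonic tensor
densities, one of which is the metric $g_{\mu\nu}$. Let $\phi_\al(x)$ run
over the finitely many components of the fields, antifields and Noether
antifields. Let $a_\al$ be the antifield number, which also determines the
parity. The spacetime KT differential \cite{HT92} is a covariant odd
derivation $K$, with $K^2=0$, which commutes with $\pd_\mu$ and lowers the
antifield number by one.

Choose integers $o_\al\geq0$, zero for the fields, such that $K\phi_\al$
contains at most $o_\al-o_\gamma$ derivatives of $\phi_\gamma$. For an
antifield, $o_\al$ is the order of the EL equation. The variables along
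the trajectory are
\begin{equation}
\begin{array}{l|ccccc}
 &q^\mu&\Gamma&q^*_\mu&\phi_{\al,\mm}&\beta_{\al,\mm}\\ \hline
\text{antifield number}&0&0&1&a_\al&a_\al+1\\
\text{causal weight}&0&1&2&0&1\\
\text{order}&0&1&1&|\mm|+o_\al&|\mm|+o_\al+1
\end{array}
\end{equation}
The antifield $\beta_\al$ has the same tensor type as $\phi_\al$, and
$q^*_\mu$ is a covector. The reparametrization connection $\Gamma$ is
treated as an independent scalar variable, with the extra term $\ddot f$
in $[L_f,\Gamma]$.

On functions of the $\phi_{\al,\mm}$, define an even derivation $D$ and an
odd derivation $\iota$ by
$D\phi_{\al,\mm}=\dot\phi_{\al,\mm}-\dot q^\mu\phi_{\al,\mm+\underline\mu}$
and $\iota\phi_{\al,\mm}=\beta_{\al,\mm}$, where $\underline\mu$ is a unit
multi-index. The total differential commutes with $d/dt$ and is given by
\begin{equation}\label{delta}
\begin{aligned}
\delta q^\mu&=\delta\Gamma=0,\\
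\delta q^*_\mu&=\GG_\mu\equiv g_{\mu\nu}\big(\ddot q^\nu+\Gamma\dot q^\nu
 +\Gamma^\nu_{\sigma\tau}\dot q^\sigma\dot q^\tau\big),\\
\delta\phi_{\al,\mm}&=(K\phi_\al)_{,\mm},\\
\delta\beta_{\al,\mm}&=D\phi_{\al,\mm}-\iota(K\phi_\al)_{,\mm},
\end{aligned}
\end{equation}
where $\Gamma^\nu_{\sigma\tau}$ are the Christoffel symbols. The last term
is not displayed in \cite{Lar99b}, but it is needed for nilpotency. It
gives $\delta\iota+\iota\delta=D$ on functions of the $\phi_{\al,\mm}$,
and thus $\delta^2\beta=D\delta\phi-\delta\iota\delta\phi=\iota\delta^2\phi=0$.
Each right-hand side in (\ref{delta}) transforms as the variable on the
left, so $\delta$ is covariant.

Three properties are read off from these formulas. Put
$p_0=\max(1,\max_\al o_\al)$.
\begin{enumerate}
\item Neither $\delta$ nor $DRO(N)$ raises the order.
\item $\delta u^a$ contains only variables of lower antifield number than
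$u^a$.
\item $\delta u^a$ is polynomial in the variables of order greater than
$p_0$.
\end{enumerate}
For $p\geq p_0$, let $J^p\FF$ be the Fock space of the variables of order
at most $p$, and set
\begin{equation}
Q=\sum_a\int dt\,(\delta u^a)\pi_a .
\end{equation}
A double contraction between $V^a\pi_a$ and $W^b\pi_b$ requires that $V^a$
contain $u^b$ and $W^b$ contain $u^a$. By property 2, $Q$ has none with
itself or with the generators of $DRO(N)$. Therefore $Q^2=0$, and $Q$
commutes with $DRO(N)$. The cohomology $H^g(Q,J^p\FF)$ is graded by the
antifield number $g$, with momenta counted negatively.

It remains to specify the background. Let $\bar\phi$ be a solution of the
EL equations near the origin, with non-degenerate metric $\bar g$; a
formal solution is enough. The field jets are given the constant values
$\pd_\mm\bar\phi(0)$, the trajectory is $\bar q^\mu=wt\delta^\mu_0$, and
all other variables vanish. For $w=1$ we require the background to be
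\emph{stationary}:
\begin{equation}
\pd_0\bar\phi=0,\qquad \bar g_{00}(0)\neq0,\qquad \pd_\mu\bar g_{00}(0)=0 .
\end{equation}
The last two conditions say that the time axis is a non-null geodesic. In
both sectors, every $\delta u^a$ vanishes at $u=0$ and has no explicit
dependence on $t$.

\section{Why must the observer wind?}

The presence of the extension is the evidence offered in \cite{Lar99b}
that the construction is a quantum theory. For $w=0$, its non-central part
does not survive the constraints.

\begin{theorem}\label{frozen}
Let $w=0$. For every action and every $p\geq p_0$, the oscillators
$q^\mu_n$, $n\neq0$, act as zero on $H^\bullet(Q,J^p\FF)$. So do the terms
proportional to $c_1$, $c_2$ and $c_3$ in (\ref{DRO}). Thus $diff(N)$ is
represented without extension.
\end{theorem}

\begin{proof}
Put $v=\dot q$, so that $v_n=-inq_n$ and in particular $v_0=0$. Write
\begin{equation}
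g^{-1}\GG=\dot v+\Gamma_0v+Cv,\qquad
C^\nu_\tau=(\Gamma-\Gamma_0)\delta^\nu_\tau+\Gamma^\nu_{\sigma\tau}v^\sigma,
\end{equation}
where $\Gamma_0$ is the zero mode of $\Gamma$. Every monomial in $C$
contains an oscillator. For $n\neq0$,
\begin{equation}\label{iterate}
v_n=(\Gamma_0-in)^{-1}\Big((g^{-1}\GG)_n-\sum_{m\neq0}C_{n-m}v_m\Big).
\end{equation}
Substitute this equation into itself repeatedly. After $r$ steps, the
remainder without $\GG$ has total frequency $n$ and more than $r$
oscillators in each monomial. By $(*)$ it vanishes on states of energy $E$
once $r\geq2E+n$.

On such states we therefore have $v_n=\sum_jA^\mu_j\GG_{\mu,j}$, where
$A^\mu_j$ is a series of frequency $n-j$ in the modes of $q$, $\Gamma$ and
the metric jets. The factors commute, so only $-E\leq j\leq E+n$
contribute. The $A_j^\mu$ also commute with $Q$. If $Q\psi=0$, it follows
that
\[
v_n\psi=Q\sum_jA^\mu_jq^*_{\mu,j}\psi ,
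\]
which proves the first statement.

A functional $\int dt\,F(t,q,\dot q,\dots)$ now acts in cohomology as its
oscillator-free part $\int dt\,F(t,q_0,0,\dots)$. This vanishes for the
$c_1$ and $c_2$ terms because of the factor $\dot q$, and for the $c_3$
term because $\int dt\,(\ddot f-i\dot f)=0$.
\end{proof}

The same proof works if the zero modes are represented on smooth functions
of real variables, since $\Gamma_0-in$ is still invertible. It also works
if $\Gamma=-\dot e/e$ for an invertible einbein, as in \cite{Lar99}, in
which case $\Gamma_0$ is absent. If the einbein constraint
$e^{-2}g_{\mu\nu}\dot q^\mu\dot q^\nu-1$ of that paper is made exact as
well, then the identity acts as zero and the whole cohomology vanishes.

For $w=1$ we have $v_0\neq0$, and the conclusion is reversed.

\begin{lemma}\label{lfaith}
Let $w=1$. Suppose that a $DRO(N)$ module has a vector $\Omega$ and a
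linear form $\omega$ such that $\omega(F\Omega)=F(\bar q)$ for all
$F\in Obs$. Then the module is faithful.
\end{lemma}

\begin{proof}
The annihilator $I$ is an ideal, and every element of $I\cap Obs$ vanishes
at $\bar q$. Suppose that $0\neq F\in I\cap Obs$. The functional $F$ is
analytic along Fourier polynomial variations of $\bar q$, and these
variations are dense. So $F$ has a lowest non-zero derivative at $\bar q$,
of order $r$ say.

For $\xi=e^{imx^0}\pd_\mu$, the bracket with $\LL_\xi$ differentiates $F$
along a vector field whose value at $\bar q$ is the variation
$e^{imt}\pd_\mu$. Hence $[\LL_{\xi_1},\dots[\LL_{\xi_r},F]\dots]$ is
non-zero at $\bar q$ for some $\xi_1,\dots,\xi_r$ of this form. This
element lies in $I\cap Obs$, a contradiction. Thus $I\cap Obs=0$.

If $\LL_\xi+L_f+F\in I$, its bracket with all of $Obs$ must then vanish.
This means that $\xi^\mu(q(t))=f(t)\dot q^\mu(t)$ for every trajectory.
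Position and velocity at a given $t$ are independent, so $\xi=0$ and
$f=0$, and finally $F=0$.
\end{proof}

\begin{theorem}\label{faithful}
Let $w=1$. For every action, every stationary background and every
$p\geq p_0$, the module $H^0(Q,J^p\FF)$ is faithful.
\end{theorem}

\begin{proof}
Let $\omega$ extract the coefficient of $\ket0$. Then
$\omega(F\ket0)=F(\bar q)$. The operator $Q$ preserves energy. At energy
zero it is the derivation of $\CC[[u_0]]$ that sends $u^a_0$ to the value
of $\delta u^a$ on constant loops, and this series has no constant term.
Hence $Q\ket0=0$ and $\omega Q=0$, so Lemma \ref{lfaith} applies to $H^0$.
\end{proof}

For example, the extension in the bracket of $e^{imx^0}\pd_0$ with
$e^{inx^0}\pd_0$ acts on $H^0$ as the scalar
$(c_1+c_2)m^3\delta_{m+n,0}$, which is the Virasoro cocycle.

\section{State cohomology}

In this section $w=1$. Linearize $K\phi_\al$ at the background, keep the
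terms with exactly $o_\al-o_\gamma$ derivatives of $\phi_\gamma$, and
evaluate their coefficients at the origin. On writing
$\phi_{\al,\mm}=k^\mm\phi_\al$, we obtain a differential $\sigma$ on the
free module
\begin{equation}
P=\bigoplus_\al\CC[k_0,\dots,k_{N-1}]\,\phi_\al .
\end{equation}
This is the principal symbol of the KT complex. Call a stationary
background \emph{regular} if
\begin{enumerate}
\item all EL equations have order at least two, and
\item the spatial symbol complex $P/k_0P$ is exact in positive antifield
number.
\end{enumerate}
Neither condition refers to $p$. Define
\begin{equation}\label{dp}
d_p=1+\sum_\al(-1)^{a_\al}\binom{N-1+p-o_\al}{N-1}.
\end{equation}

\begin{theorem}\label{main}
For a regular background, one can select variables $z^1,z^2,\dots$ among
the $u^a$ of antifield number zero, including all components of the
trajectory, such that the following holds for every $p\geq p_0$. Exactly
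$z^1,\dots,z^{d_p}$ have order at most $p$, and
\begin{enumerate}
\item $H^g(Q,J^p\FF)=0$ for $g\neq0$.
\item The energy $E$ subspace of $H^0(Q,J^p\FF)$ is a free module over
$\CC[[z^1_0,\dots,z^{d_p}_0]]$, whose rank $r_E$ is given by
\begin{equation}\label{char}
\sum_{E\geq0}r_Ey^E=\prod_{n\geq1}(1-y^n)^{-2d_p}.
\end{equation}
\item The monomials in $z^j_n$, $n\geq0$, $j\leq d_p$, applied to the
vacuum, are linearly independent in $H^0$.
\end{enumerate}
\end{theorem}

The proof uses the following standard argument twice.

\begin{lemma}\label{filter}
Let a complex be the direct product of subspaces labelled by an integer
weight which is bounded below. Let $d=d'+d''$, where $d'$ preserves and
$d''$ raises the weight. If $H(d')$ is concentrated in degree zero, then
so is $H(d)$, and passage to leading terms gives
$\operatorname{gr}H(d)\cong H(d')$.
\end{lemma}

\begin{proof}
The leading term of a $d$-cycle of non-zero degree is $d'$-exact. Subtract
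the corresponding $d$-boundary and repeat. The process converges to a
primitive whose weight is not lower than that of the cycle.

If $\psi$ is a $d'$-cycle of degree zero and weight $j$, this gives
$d\psi=d\chi$ with $\chi$ of weight greater than $j$. So $\psi$ is the
leading term of the $d$-cycle $\psi-\chi$.

Finally, let $d\chi$ have degree zero and weight at least $j$. As long as
the leading term of $\chi$ has weight below $j$, it is $d'$-closed, hence
$d'$-exact, and it can be removed without changing $d\chi$. Thus the
weight $j$ term of $d\chi$ is $d'$-exact. Conversely, a $d'$-exact leading
term can be removed by subtracting a $d$-boundary.
\end{proof}

Let $W_p$ be the linear span of the $u^a$ of order at most $p$. The linear
part of $\delta$ has constant coefficients, and the substitution
$d/dt\to-in$ turns it into a differential $\delta_n$ on $W_p$.

\begin{lemma}\label{linear}
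For a regular background, the $z^j$ can be chosen so that, for all
$n\in\ZZ$ and $p\geq p_0$, the homology of $(W_p,\delta_n)$ lies in
antifield number zero and has the basis $z^1,\dots,z^{d_p}$.
\end{lemma}

\begin{proof}
Denote deviations from the background by the same letters as the
variables. The part $\bar\delta$ of $\delta_n$ that preserves the order is
independent of $n$:
\begin{equation}
\begin{aligned}
\bar\delta\phi&=\sigma\phi,\qquad
\bar\delta(\iota\phi)=-k_0\phi-\iota\sigma\phi\qquad(\phi\in P),\\
\bar\delta q^*_\mu&=\bar g_{\mu0}\Gamma+g_{\mu0,0}-\tfrac12g_{00,\mu}.
\end{aligned}
\end{equation}
The projection $P\oplus\iota P\to P/k_0P$ is a chain map. Its kernel is
the cone of the isomorphism $-k_0:P\to k_0P$, and is therefore acyclic.
By regularity, the homology of $P\oplus\iota P$ lies in degree zero. It is
spanned by the spatial jets of the fields, and there are no relations
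among those of order at most one.

Now adjoin $q$, $\Gamma$ and $q^*$. The classes of $\bar\delta q^*_\mu$
are $\bar g_{00}\Gamma$ and $\bar g_{j0}\Gamma-\frac12g_{00,j}$, for
$j=1,\dots,N-1$. They are linearly independent, so no homology arises in
degree one. Their only effect is to eliminate $\Gamma$ and the $g_{00,j}$.

Thus $H(\bar\delta)$ lies in degree zero. Choose a basis $z^j$ among the
variables, order by order. It contains the $q^\mu$, since these occur in
no $\bar\delta$-boundary. Lemma \ref{filter}, with weight equal to minus
the order, transfers the result to $\delta_n$.

The dimension is the Euler characteristic of $W_p$. The variables
$q,\Gamma,q^*$ contribute $N+1-N$, and each pair $\phi_\al,\beta_\al$
contributes one term of the sum in (\ref{dp}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Give weight $1$ to every mode of $u$ and weight $-1$ to every mode of
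$\pi$. The states of energy $E$ form the direct product of
finite-dimensional weight spaces, with weights at least $-E$. Since
$\delta u^a$ has no constant term, $Q=Q'+Q''$, where $Q'$ comes from the
linear part of $\delta$ and preserves the weight, while $Q''$ raises it.

The operator $Q'$ is bilinear and kills the vacuum. It therefore acts as a
derivation on the free graded commutative algebra of creation modes. On
the span of the $u^a_n$, $n\geq0$, it equals $\delta_n$. The span of the
$\pi_{a,n}$, $n>0$, is the complex dual to $(W_p,\delta_{-n})$. By Lemma
\ref{linear} and the K\"unneth formula, weight by weight,
\begin{equation}\label{gr}
H(Q')=\CC[\,z^j_n\ (n\geq0),\ \zeta_{j,n}\ (n>0)\,],\qquad1\leq j\leq d_p,
\end{equation}
where $\zeta_{j,n}$ is the class dual to $z^j_{-n}$. All generators have
antifield number zero.

Lemma \ref{filter} now gives statement 1 and identifies
$\operatorname{gr}H^0$ with (\ref{gr}). The $z^j_n$ commute with $Q$, so
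statement 3 follows. For statement 2, lift each monomial of energy $E$ in
the oscillators of (\ref{gr}) to a $Q$-closed state. The leading terms of
these states form a basis over $\CC[z_0]$. By successive approximation in
the weight, their classes form a basis over $\CC[[z_0]]$. Counting the
monomials gives (\ref{char}).
\end{proof}

That some jets remain arbitrary functions of $t$ after truncation was
noted in \cite{Lar09}. Theorem \ref{main} counts the free functions for
the interacting system, and shows that they and their momenta account for
the entire quantum cohomology.

\section{Infinite jets}

In this section the action and the background are arbitrary. For a block
$B$, let $n_B$ be the number of its modes $\pi$ minus the number of its
modes $u$. The currents (\ref{JB}) preserve $n_B$. The neutral subspace
$n_B=0$ of the Fock space of $B$ is finite-dimensional at each energy, and
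at energy zero it contains only the vacuum. So it is a spectator, of some
type $\kappa(B)$. Put
\begin{equation}
c(p)=(1,0,1,2N,0,0)+\sum_{\operatorname{order}B\leq p}\kappa(B).
\end{equation}
The first four components are the charges (\ref{charges}), which in
general diverge with $p$. Fix any $c\in\CC^6$, and define the renormalized
complex
\begin{equation}\label{ren}
J^p\FF(c)=J^p\FF\otimes V(c-c(p)),
\end{equation}
with $Q$ acting on the first factor. Its charges are $c_1,\dots,c_4$ for
all $p$. Two things must be shown: that no other divergences occur, and
that the second factor leaves no independent states in the limit. A
similar treatment of a divergent dimension as a free parameter is familiar
from vertex algebras in Deligne categories \cite{Zen25}.

Let $\cA$ be the free associative algebra on the symbols $\LL_\xi$, $L_f$,
$Q$ and $\pi_{a,n}$, and on the Fourier modes of smooth functions of
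finitely many of the $u^a,\dot u^a,\dots$. Variables of all orders are
allowed. For $A\in\cA$, let $p(A)\geq p_0$ bound the orders of the
variables and momenta that occur explicitly in $A$.

For $p\geq p(A)$, the element $A$ acts on $J^p\FF\otimes S$ for any
spectator $S$. In particular we have a vector
$\ket A_p=A\ket0\in J^p\FF(c)$. Let $\epsilon:J^p\FF(c)\to J^p\FF$ be the
projection onto the spectator vacuum. Let $\widehat\FF$ be the space of
all formal linear combinations of monomials in the $u^a_n$, $n\geq0$, and
$\pi_{a,n}$, $n>0$, of all orders.

\begin{theorem}\label{limit}
For every action, every background and every $c\in\CC^6$:
\begin{enumerate}
\item If $p'>p\geq p(A)$, each monomial of $J^p\FF$ has the same
coefficient in $\epsilon\ket A_{p'}$ as in $\epsilon\ket A_p$. Hence there
is a limit $\ket A_\infty\in\widehat\FF$.
\item $\ket A_\infty=0$ if and only if $\ket A_p=0$ for all $p\geq p(A)$.
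\item The rule $A'\ket A_\infty=\ket{A'A}_\infty$ defines an action of
$\cA$ on
\[
J^\infty\FF(c)=\{\ket A_\infty:A\in\cA\}\subset\widehat\FF ,
\]
which obeys every relation that holds for all large $p$.
\end{enumerate}
In particular, $J^\infty\FF(c)$ is a lowest-energy $DRO(N)$ module with
charges $c_1,\dots,c_4$. It carries the untruncated jets, their momenta,
and a nilpotent invariant operator $Q$ with $[Q,u^a]=\delta u^a$.
\end{theorem}

For $p'>p$, call the blocks with order in $(p,p']$ \emph{new}, and let $R$
be the tensor product of their neutral Fock spaces. This is a spectator of
type $c(p')-c(p)$, so there is a vacuum-preserving homomorphism
\begin{equation}
\jmath:V(c-c(p))\longrightarrow R\otimes V(c-c(p')).
\end{equation}

\begin{lemma}\label{neutral}
Let $p'>p\geq p(A)$. The component of $\ket A_{p'}$ with $n_B=0$ for all
new blocks is $(1\otimes\jmath)\ket A_p$.
\end{lemma}

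\begin{proof}
Arrange the new blocks by increasing antifield number, and for equal
antifield number by increasing order. Call a vector $(n_B)$ positive if
its last non-zero entry is positive. A sum of positive vectors is
positive, and hence non-zero.

Compare a generator at level $p'$ with the same generator at level $p$. By
property 1 of section 3, the terms containing an old momentum are
identical. Consider a term that contains the momentum of a new block $B$.
In $Q$, by property 2, all its other factors are old or belong to earlier
blocks. Such a term shifts $(n_B)$ by positive vectors, and by property 3
only finitely many shifts occur. In $\LL_\xi$ and $L_f$ we find
$J_B(\pd\xi(q))$ and $M_B(f)$. The remaining terms contain, instead of a
variable of $B$, a lower jet of the same species or a background value.
They also shift $(n_B)$ by positive vectors.

Terms with a positive shift cannot contribute to the neutral component of
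$A\ket0$. When they are dropped, the generators become (\ref{spect}) on
$J^p\FF$, with spectator $R\otimes V(c-c(p'))$. The map $1\otimes\jmath$
intertwines these operators with those on $J^p\FF(c)$.
\end{proof}

\begin{lemma}\label{free}
If $0\neq b\in U(\cc_+)$, then $b\ket0\neq0$ in $R$ for $p'$ large enough.
\end{lemma}

\begin{proof}
For $\ell>p$, consider the two blocks of order $\ell$ formed by the jets
of the metric and by their antifields $\beta$. Let $R_\ell$ be the tensor
product of their neutral Fock spaces, and define
$\theta_\ell:\cc_+\to R_\ell$ by $\theta_\ell(Z)=Z\ket0$.

An element of degree $n>0$ has the form $Z=J(e^{int}X)+sM(e^{int})$. By
(\ref{JB}), the terms $u_0\pi_n$ in $Z\ket0$ have the coefficient matrix
$-(\varrho_B(X)+in\lambda s)$. On the first block, $\lambda=0$ and
$\varrho_B=S_2\otimes S_\ell$ is faithful. On the second block,
$\lambda=1$. So $Z\ket0=0$ forces first $X=0$ and then $s=0$. Thus
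$\theta_\ell$ is injective.

Let $b$ have Poincar\'e-Birkhoff-Witt degree $r$, and take $p'\geq p+r$.
Consider the component of $b\ket0$ in which each of
$R_{p+1},\dots,R_{p+r}$ has positive energy. Only terms of degree $r$
contribute, with one current acting in each factor. The component is
therefore the image under $\theta_{p+1}\otimes\dots\otimes\theta_{p+r}$ of
the symmetrized leading symbol of $b$, and it is not zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{limit}]
The map $\jmath$ preserves the energy and the vacuum. Statement 1 follows
by projecting Lemma \ref{neutral} onto the vacuum of
$R\otimes V(c-c(p'))$.

Suppose that $\ket A_\infty=0$, and fix $p\geq p(A)$. Write $\ket A_p$ as
a finite sum $\sum_i\psi_i\otimes b_i\ket0$, with $\psi_i\in J^p\FF$
linearly independent and $b_i\in U(\cc_+)$. By statement 1,
$\epsilon\ket A_{p'}=0$ for every $p'>p$. By Lemma \ref{neutral}, the
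neutral component of this vector is $\sum_i\psi_i\otimes b_i\ket0$, where
$b_i$ now acts in $R$. Hence $b_i\ket0=0$ in $R$ for every $p'$, and Lemma
\ref{free} gives $b_i=0$. This proves statement 2, the converse being
obvious.

If $\ket A_\infty=0$, statement 2 shows that $\ket{A'A}_p=0$ for large
$p$, so $\ket{A'A}_\infty=0$. The action is therefore well defined. If
$A'$ acts as zero for all large $p$, then $\ket{A'A}_\infty=0$ for every
$A$, which completes the proof.
\end{proof}

If $c(p)$ happens to be constant, we may take $c=c(p)$. Then $\epsilon$ is
a module map, and $J^\infty\FF(c)$ is the limit of the unrenormalized Fock
modules.

By statement 2, a vector $\psi\in J^\infty\FF(c)$ determines
$\psi_p\in J^p\FF(c)$ for all large $p$. Call a $Q$-closed vector
\emph{null} if $\psi_p$ is exact for all large $p$. The null vectors form
a submodule which contains the exact ones. Let $H^\bullet_\infty(c)$ be
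the module of closed vectors modulo null vectors.

\begin{corollary}
Let $w=1$. Then $H^0(Q,J^\infty\FF(c))$ and its quotient $H^0_\infty(c)$
are faithful $DRO(N)$ modules. If the background is regular, then
$H^g_\infty(c)=0$ for $g\neq0$, and the polynomial algebra in all the
$z^j_n$, $n\geq0$, embeds in $H^0_\infty(c)$.
\end{corollary}

\begin{proof}
The coefficient of the vacuum vanishes on null vectors, by the proof of
Theorem \ref{faithful}, so Lemma \ref{lfaith} applies. The remaining
statements follow from Theorem \ref{main}, because the cohomology of
(\ref{ren}) is $H^\bullet(Q,J^p\FF)\otimes V(c-c(p))$.
\end{proof}

\section{Quantum gravity}

Only regularity has to be checked before all of the above applies to
gravity.

\begin{theorem}\label{einstein}
Let $N\geq3$. For Einstein gravity with any cosmological constant,
minimally coupled to Yang-Mills and scalar fields, every stationary
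background is regular.
\end{theorem}

\begin{proof}
The antifields have $o_\al=2$ and the Noether antifields have $o_\al=3$.
The equation for each kind of field contains at most first derivatives of
the other kinds. When the Noether identities are written in gauge
covariant form, their symbols are $k_\mu g^{*\mu\nu}$ and
$k_\mu A^{*\mu}$. Hence the symbol complex is a direct sum of a scalar
part, a Yang-Mills part and a gravitational part.

Set $k_0=0$. The polynomial $k^2=\bar g^{\mu\nu}k_\mu k_\nu$ is still
non-zero, because a non-degenerate form in $N\geq3$ dimensions has no
isotropic hyperplane. The symbols of the EL operators are symmetric
matrices. Exactness therefore means that each polynomial solution of the
symbol equation is pure gauge, with a unique polynomial parameter.

For scalars the symbol is $k^2$, which is injective. For Yang-Mills
fields, $k^2a_\mu=k_\mu k^\nu a_\nu$ gives $a_\mu=k_\mu\chi$ with a unique
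rational $\chi$. Both $k_1\chi$ and $k_2\chi$ are polynomials, so $\chi$
is a polynomial.

For gravity, trace reversal is invertible when $N\neq2$, and the symbol
equation is equivalent to
\begin{equation}
k^2h_{\mu\nu}=k_\mu v_\nu+k_\nu v_\mu,\qquad
v_\nu=k^\rho h_{\rho\nu}-\tfrac12k_\nu h^\rho_\rho .
\end{equation}
Thus $h_{\mu\nu}=k_\mu\chi_\nu+k_\nu\chi_\mu$ with $\chi_\nu$ rational.
For $j=1,2$, without summation,
\begin{equation}
(k_j)^2\chi_\nu=k_jh_{j\nu}-\tfrac12k_\nu h_{jj}.
\end{equation}
This determines $\chi_\nu$ uniquely. Since $(k_1)^2$ and $(k_2)^2$ are
coprime, it also shows that $\chi_\nu$ is a polynomial.
\end{proof}

Examples are Minkowski space, and de Sitter and anti-de Sitter space in
static coordinates with the observer at the centre. For pure gravity in
four dimensions, (\ref{dp}) becomes
\begin{equation}
d_p=1+10(p+1)^2+4\binom p3
 =1+4\binom{p+4}3+2\sum_{\ell=2}^p(2\ell+1).
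\end{equation}
The second form provides a check. At each frequency it counts one
reparametrization, the spatial $(p+1)$-jets of a vector field, and the
electric and magnetic graviton multipoles with $2\leq\ell\leq p$.

In \cite{Lar99b} two technical difficulties are listed: the charges depend
on the weights given to the antifields, and they diverge with $p$. Both
concern the vector $c(p)$, which is subtracted in (\ref{ren}). Once this
subtraction is allowed, the existence of the limit puts no condition on
the dimension or on the matter content. In particular, pure gravity has
faithful modules at $p=\infty$.

Several questions remain open.
\begin{enumerate}
\item At $p=\infty$ the charges are free parameters, and nothing here
selects their values.
\item The vanishing theorem at $p=\infty$ is proved modulo null vectors. I
have not determined the ordinary cohomology of $J^\infty\FF(c)$ in
non-zero degree.
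\item Time is periodic, and the zero modes are treated formally near one
background.
\item No positive inner product is constructed; for obstructions in the
unitary setting, see \cite{JN24}. Moreover, (\ref{char}) counts gauge
modes and independent momenta along with the gravitons. A further
reduction is needed before $H^0$ can be compared with the usual Hilbert
space.
\end{enumerate}

\end{document}
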